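\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bes}{\mathcal J}
\newcommand{\Num}{\mathcal N}
\newcommand{\Der}{\mathcal D}

\begin{document}

\title{Heisenberg-limited spin squeezing by one-photon--two-atom excitations:\\
full quantum model and photon cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint absorption of one cavity photon by two atoms has been predicted, after several approximations, to squeeze an ensemble of $N$ atoms at the Heisenberg limit. We prove that the full Dicke Hamiltonian with broken parity does so. At a working point where the ac Stark shift is stationary, a product of coherent states with $N^{2+\eta}$ photons, for any $\eta>0$, evolves to $\xi^2=O(1/N)$. The Hamiltonian is time independent, and none of its terms is neglected. We also determine the photon cost in the effective pair-excitation model with a quantized, depleted pump. With $\bar n$ photons of classical light the optimal squeezing is of exact order $1/N+\bar n^{-1/2}$. A phase-squeezed pump reaches $1/N+(\ln\bar n)/\bar n$, which is optimal over all cavity states up to the logarithm. It lowers the cost of Heisenberg scaling in that model from $N^2$ to $N\ln N$ photons.
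\end{abstract}

\maketitle

\section{Introduction}

Two atoms without inversion symmetry can share the energy of one cavity photon at twice their transition frequency \cite{Garziano}. Macr\`i, Nori, Savasta and Zueco \cite{Macri} extended this process to $N$ atoms and found that it acts like two-axis twisting. For a strong cavity field they predicted the Heisenberg scaling $\xi^2\sim1/N$ of the squeezing parameter. Their argument uses an effective Hamiltonian, replaces the collective spin by a boson, and treats the cavity in mean field. They left its confirmation in the full quantum model open.

These approximations are most doubtful at the Heisenberg limit. There a finite fraction of the atoms is excited, so the spin is not a boson. The squeezed direction must also be fixed to within an angle $1/N$, so very small fluctuations of the field matter.

Ideal two-axis twisting is known to give Heisenberg scaling \cite{Kitagawa,Andre}, and a recent asymptotic analysis finds $\xi^2\simeq3.91/N$ \cite{Duha}. Proposed and realized implementations use pulses \cite{Liu}, Raman or dressing tones \cite{Borregaard,Luo}, a parametric drive \cite{Groszkowski}, or a modulated coupling \cite{Reilly}. An undriven cavity starting in vacuum gives less: $N^{-2/3}$ from one-axis twisting in the dispersive regime \cite{Kitagawa,Hu}, and $N^{-1/3}$ on resonance \cite{Liang}. We know of no earlier proof that a time-independent Dicke Hamiltonian takes a product of coherent states to $\xi^2=O(1/N)$.

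Pump fluctuations have mostly been studied for bosonic parametric amplifiers. A coherent pump of $\bar n$ photons limits the first minimum of the squeezed variance to order $\bar n^{-1/2}$ \cite{HZ,Crouch}. Reference~\cite{HYB} relates the fluctuations of a general pump to those of the signal. Phase squeezing of the pump can help, until its intensity noise takes over \cite{Cohen}. Recent resummations treat pump depletion and moderately squeezed pumps \cite{Xing}.

Here we prove two results. The first is \emph{Heisenberg scaling in the full model} of Ref.~\cite{Macri}, including counter-rotating terms, dispersive shifts and the back-action on the field. It uses a dynamical sweet spot, an idea taken from the protection of driven qubits \cite{Huang,Mundada}. The second gives the \emph{photon cost} of squeezing in the effective model, for all $N$ and $\bar n$. Nonclassical light reduces this cost almost quadratically. Both upper bounds rest on a weighted estimate of the spin variance that stays valid when a finite fraction of the atoms is excited. The dynamics is lossless throughout.

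\section{Pair excitation in a quantized field: model and squeezing bounds}

We set $\hbar=1$ and measure frequencies in units of the cavity frequency. The Hamiltonian of Ref.~\cite{Macri} is
\begin{equation}\label{H}
H=\Delta J_z+\epsilon J_x+a^\dagger a+2g(a+a^\dagger)J_x ,
\end{equation}
where $\mathbf J$ is a collective spin of length $j=N/2$. For weak fields and $\omega_q=\sqrt{\Delta^2+\epsilon^2}\simeq1/2$, that work obtains, in the atomic eigenbasis,
\begin{equation}\label{Heff}
H_{\rm eff}=g_{\rm eff}\,(aJ_+^2+a^\dagger J_-^2),\qquad
g_{\rm eff}=-\frac{4g^3\cos^2\theta\sin\theta}{3\omega_q^2},\qquad \sin\theta=\frac{\epsilon}{\omega_q}.
\end{equation}
Squeezing is measured by the Wineland parameter \cite{Wineland},
\begin{equation}
\xi^2=N\min_{\mathbf n\perp\av{\mathbf J}}\frac{{\rm Var}(\mathbf n\cdot\mathbf J)}{|\av{\mathbf J}|^2}\ \ge\ \frac1N ,
\end{equation}
where $\mathbf n$ is a unit vector. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $N$, $\bar n$ or time.

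\subsection{A resonance without Stark noise}

Equation~(\ref{Heff}) leaves out two terms of order $g^2$: a Stark shift proportional to $a^\dagger aJ_z$ and a twisting proportional to $J_z^2$. The first converts photon shot noise into spin dephasing. We therefore start again from Eq.~(\ref{H}).

Let the cavity start in the coherent state $|\sqrt{\bar n}\rangle$. In the frame rotating with the cavity we write $a=\sqrt{\bar n}+d$, so that $d$ starts in vacuum. The spins see the classical field
\begin{equation}
\mathbf b(t)=(\epsilon+A\cos t,\,0,\,\Delta),\qquad A=4g\sqrt{\bar n}.
\end{equation}
Let $R(t)$ be the rotation that solves $\dot{\mathbf r}=\mathbf b\times\mathbf r$. Removing this rotation does not change $\xi^2$, and leaves exactly
\begin{equation}\label{HI}
H_I(t)=2g\,q(t)\,\mathbf m(t)\cdot\mathbf J,\qquad q(t)=X\cos t+Y\sin t,\qquad \mathbf m(t)=R(t)^T\mathbf e_x ,
\end{equation}
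with $X=d+d^\dagger$ and $Y=i(d^\dagger-d)$. We impose two conditions:
\begin{equation}\label{sweet}
R(2\pi)\ \text{is a rotation by $\pi$ about some axis $\mathbf u$},\qquad \int_0^{4\pi}e^{it}\,\mathbf m(t)\,dt=0 .
\end{equation}
The first is the one-photon--two-atom resonance of the dressed atoms, and makes $H_I$ periodic with period $4\pi$. The second defines the sweet spot. It says that the dressed splitting does not respond linearly to the field amplitude.

Appendix~\ref{app:sweet} shows that for every sufficiently small $\Delta>0$ there are $\epsilon$ and $A$, independent of $N$, that satisfy Eq.~(\ref{sweet}). As $\Delta\to0$,
\begin{equation}\label{Astar}
\epsilon\to\tfrac12,\qquad A\to A_*\simeq2.247,\qquad\text{where}\quad \tan2A_*=2A_* .
\end{equation}
At this point the Floquet Hamiltonian starts at second order, with the term $g^2H_2$, where
\begin{equation}\label{H2}
H_2=4\big(\lambda_uJ_u^2+\lambda_vJ_v^2+\lambda_yJ_y^2\big)+\beta X^2J_u,\qquad \lambda_u<\lambda_v<\lambda_y .
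\end{equation}
Here $\mathbf u\simeq\mathbf e_x$ and $\mathbf v=\mathbf u\times\mathbf e_y\simeq\mathbf e_z$ lie in the $xz$ plane, and the coefficients depend only on $\Delta$. The difference $\lambda_y-\lambda_v$ is the amplitude for exciting dressed atoms in pairs. Without it, the quadratic part of $H_2$ would be one-axis twisting. We start the spins on the intermediate axis $\mathbf v$, as is natural for a general twisting tensor \cite{Opatrny}. The squeezing rate there is
\begin{equation}\label{Lambda}
\Lambda=8g^2N\chi,\qquad \chi=\sqrt{(\lambda_y-\lambda_v)(\lambda_v-\lambda_u)} .
\end{equation}

\subsection{Heisenberg scaling in the full model}

\noindent\textbf{Result 1.} \emph{Fix a sufficiently small $\Delta>0$, the corresponding $\epsilon$, $A$ and $\mathbf v$, and any $\eta>0$. There are constants $c$, $C$ and $N_0$ with the following property. Let $N\ge N_0$, $\bar n\ge N^{2+\eta}$ and $g=A/(4\sqrt{\bar n})$. Start with the cavity in $|\sqrt{\bar n}\rangle$ and all spins along $-\mathbf v$. Then the exact evolution under Eq.~(\ref{H}) gives}
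\begin{equation}\label{res1}
\xi^2(t)\le C e^{-\Lambda t}\qquad\text{\emph{for all $t\in4\pi\mathbb N$ with }} e^{\Lambda t}\le cN .
\end{equation}
\emph{In particular, $\xi^2=O(1/N)$ at a time $t\le\Lambda^{-1}\ln N$.}
\medskip

The cavity is simply traced out at the end, and no measurement or control is applied along the way. Appendix~\ref{app:twist} proves that anisotropic twisting keeps Heisenberg scaling under a class of quantum perturbations. Appendix~\ref{app:full} shows that the corrections to the twisting in Eq.~(\ref{HI}) belong to this class, up to an error $O(N^{-2})$ in the state.

\subsection{Classical and phase-squeezed pumps}

We next ask how many photons pair absorption itself requires. Let the atoms start in their ground state and evolve under Eq.~(\ref{Heff}). Let $\xi^2_{\rm all}$ be the infimum of $\xi^2$ over all times and all cavity states of mean photon number $\bar n$. Let $\xi^2_{\rm cl}$ be the same infimum over classical light, meaning mixtures of coherent states.

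\medskip\noindent\textbf{Result 2.} \emph{There are universal constants $c$ and $C$ such that, for all integers $N,\bar n\ge2$,}
\begin{align}
c\Big(\frac1N+\frac1{\sqrt{\bar n}}\Big)&\le\xi^2_{\rm cl}\le C\Big(\frac1N+\frac1{\sqrt{\bar n}}\Big),\label{cl}\\
c\Big(\frac1N+\frac1{\bar n}\Big)&\le\xi^2_{\rm all}\le C\Big(\frac1N+\frac{\ln\bar n}{\bar n}\Big).\label{all}
\end{align}

A coherent state attains the upper bound in Eq.~(\ref{cl}). The upper bound in Eq.~(\ref{all}) is attained by
\begin{equation}\label{pump}
\frac1{\sqrt\ell}\sum_{|K-\bar n|\le\ell}\cos\frac{\pi(K-\bar n)}{2\ell}\,|K\rangle,\qquad \ell=\Big\lfloor\frac{\bar n}{\ln\bar n}\Big\rfloor ,
\end{equation}
a profile familiar from phase estimation \cite{Summy,Berry}. Its width balances the two effects identified in Ref.~\cite{Cohen}. A broad number distribution sharpens the pump phase, but it also spreads the squeezing rate $4N|g_{\rm eff}|\sqrt K$.

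The upper bounds are proved in Appendix~\ref{app:upper} and the lower bounds in Appendix~\ref{app:lower}. The lower bounds read explicitly
\begin{equation}\label{explicit}
\xi^2_{\rm cl}\ge\frac1{56\sqrt{\bar n}},\qquad \xi^2_{\rm all}\ge\frac1{8\bar n+2}.
\end{equation}
They use only conservation laws. They therefore survive the addition of any time-dependent detuning, Stark shift or $J_z^2$ term to Eq.~(\ref{Heff}).

At fixed $\bar n$ the squeezing thus saturates as $N$ grows, which the mean-field equations of Ref.~\cite{Macri} do not show. With classical light, order $N^2$ photons are necessary and sufficient for Heisenberg scaling. With the state (\ref{pump}), order $N\ln N$ photons suffice, and no state does with fewer than order $N$.

\section{Implementation}

Result 1 fits the two-step protocol of Ref.~\cite{Macri}, in which a product state is prepared and the atoms are then tuned suddenly into resonance. The initial spin state is the ground state of $\Delta J_z+\epsilon_0J_x$ at the small bias $\epsilon_0=\Delta v_x/v_z$. The only operation needed afterwards is a jump of the bias from $\epsilon_0$ to $\epsilon\simeq1/2$.

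The working point lies outside the weak-field regime of Eq.~(\ref{Heff}). It fixes the photon number at $\bar n\simeq0.32/g^2$, which is about $3\times10^7$ for $g=10^{-4}$. The condition $\bar n\ge N^{2+\eta}$ then allows $N$ to grow almost like $1/g$.

Our results are scaling laws for exact tuning and no losses. The constants have not been optimized, and those of Result 1 depend on $\Delta$ and $\eta$, so we do not quote a squeezing level for any device. The upper bounds of Result 2 apply to a system that realizes Eq.~(\ref{Heff}), that is, one in which the two dispersive terms are compensated.

\section{Conclusions}

The parity-broken Dicke Hamiltonian produces Heisenberg-limited spin squeezing from a product of coherent states, once the one-photon--two-atom resonance is placed at a sweet spot. This establishes the scaling predicted in Ref.~\cite{Macri} without its approximations. In the effective model we found the exact order of the best squeezing from classical light, and an almost quadratic saving of photons from a phase-squeezed pump. It remains open whether the logarithm in Eq.~(\ref{all}) can be removed, whether the same saving is possible in Eq.~(\ref{H}), and how losses modify both results.

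\appendix

\section{Derivation of the twisting Hamiltonian at the sweet spot}\label{app:sweet}

\subsection{Existence of the working point}

With $\zeta=y+iz$, the equation $\dot{\mathbf r}=\mathbf b\times\mathbf r$ reads
\begin{equation}\label{Bloch}
\dot\zeta=i(\epsilon+A\cos t)\zeta+\Delta x,\qquad \dot x=-\Delta\,{\rm Re}\,\zeta .
\end{equation}
The component of $\mathbf m(t)$ along a fixed unit vector is $x(t)$ for the solution that starts at that vector. The equations are invariant under $(t,y)\to(-t,-y)$.

At $\Delta=0$, $R(2\pi)$ is a rotation by $2\pi\epsilon$ about $\mathbf e_x$. For $\epsilon$ near $1/2$ its eigenvalue $1$ is simple. Its axis $\mathbf u$ and angle $2\pi\Omega$ are therefore analytic in $(\Delta,\epsilon,A)$ for small $\Delta$. The periodic solution near $\mathbf e_x$ is unique, hence symmetric under time reversal. So $u_y=0$ and $m_u$ is even.

Let $\Bes_k=\Bes_k(A)$ be the Bessel functions. The periodic solution is
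\begin{equation}
\zeta=i\Delta\,e^{iA\sin t}\sum_{k\in\mathbb Z}\frac{\Bes_k\,e^{-ikt}}{k+\epsilon}+O(\Delta^2),\qquad m_u=\sqrt{1-|\zeta|^2}.
\end{equation}
Denote time averages by a bar. Using $2\Bes_k'=\Bes_{k-1}-\Bes_{k+1}$,
\begin{equation}
\overline{m_u\cos t}=-\frac{\Delta^2}2\sum_k\frac{\Bes_k\Bes_{k+1}}{(k+\epsilon)(k+1+\epsilon)}+O(\Delta^3)
=\frac{\Delta^2}2\,\partial_AS+O(\Delta^3),\qquad S=\sum_k\frac{\Bes_k^2}{k+\epsilon}.
\end{equation}
The sum rule $S=\pi\Bes_\epsilon\Bes_{-\epsilon}/\sin\pi\epsilon$ \cite{Newberger} gives $S=\sin(2A)/A$ at $\epsilon=1/2$. This function has a critical point $A_*\in(\pi/2,3\pi/4)$, at which $\partial_A^2S=-4S\ne0$.

Consider the analytic map $(\epsilon,A)\mapsto(\Omega-\frac12,\ \Delta^{-2}\,\overline{m_u\cos t})$. At $\Delta=0$ it vanishes at $(\frac12,A_*)$, and its Jacobian there is triangular and invertible. The implicit function theorem gives a zero for every small $\Delta$. At this zero, $m_u$ has no component at frequency $\pm1$. The components $m_v$ and $m_y$ change sign after a time $2\pi$, so they contain only half-odd-integer frequencies. This proves Eqs.~(\ref{sweet}) and (\ref{Astar}).

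\subsection{Second-order term}

Put $T=4\pi$ and $B_t=\mathbf m(t)\cdot\mathbf J$. The first Magnus term \cite{Blanes} of $H_I$ vanishes by Eq.~(\ref{sweet}). The second is $-(i/2T)\int_0^Tdt\int_0^tds\,[H_I(t),H_I(s)]$. Since $[q(t),q(s)]=-2i\sin(t-s)$, it equals $g^2H_2$ with
\begin{equation}\label{Magnus2}
H_2=\frac1T\int_0^T\!dt\int_0^t\!ds\,\Big[-2\sin(t-s)\{B_t,B_s\}+\{q(t),q(s)\}\,\big(\mathbf m(t)\times\mathbf m(s)\big)\cdot\mathbf J\Big].
\end{equation}

Consider the first term. The integral $\int_0^t\sin(t-s)B_s\,ds$ divides each Fourier component of $B$ by $1-\omega^2$. It also adds terms at frequency $\pm1$, which average to zero against $B_t$. Cross terms between axes vanish, because $m_u$ shares no frequency with the other components, $m_v$ is even and $m_y$ is odd. We obtain the quadratic part of Eq.~(\ref{H2}), with
\begin{equation}
\lambda_\alpha=\sum_{\omega\in\mathbb Z/2,\ \omega\ne\pm1}\frac{|\widehat m_\alpha(\omega)|^2}{\omega^2-1},
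\end{equation}
where $\widehat m_\alpha$ are the Fourier coefficients of $m_\alpha$.

For the second term, take $f_1,f_2\in\{\cos,\sin\}$ and define
\[
\mathbf G(f_1,f_2)=\int_0^Tdt\int_0^tds\,f_1(t)f_2(s)\,\mathbf m(t)\times\mathbf m(s).
\]
Because $f_i\mathbf m$ has zero mean, any antiderivative of $f_2\mathbf m$ can be used here, and integration by parts shows that $\mathbf G$ is symmetric. The vector $\mathbf k=R^T\mathbf b$ satisfies $\dot{\mathbf k}=-A\sin t\,\mathbf m$ and $\dot{\mathbf m}=\mathbf m\times\mathbf k$. Hence
\[
\mathbf G(f,\sin)=-\frac1A\int_0^T f\,\dot{\mathbf m}\,dt=\frac1A\int_0^T\dot f\,\mathbf m\,dt=0 .
\]
Only the term $X^2\,\mathbf G(\cos,\cos)\cdot\mathbf J$ is left. Using the zero-mean antiderivative and shifting $t$ by $2\pi$ shows that $\mathbf G(\cos,\cos)$ is invariant under $R(2\pi)$. It is therefore parallel to $\mathbf u$, as claimed in Eq.~(\ref{H2}).

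\subsection{Ordering of the coefficients}

Let $\omega_k=k+\frac12$. Up to $O(\Delta^2)$, Eq.~(\ref{Bloch}) gives
\[
m_u=1,\qquad m_v=-\Delta\sum_k\frac{\Bes_k}{\omega_k}\cos\omega_kt,\qquad m_y=-\Delta\sum_k\frac{\Bes_k}{\omega_k}\sin\omega_kt .
\]
Thus $\lambda_u=-1+O(\Delta^2)$, while $\lambda_v$ and $\lambda_y$ are $O(\Delta^2)$. Pairing $k$ with $-k-1$ gives
\begin{equation}\label{aniso}
\lambda_y-\lambda_v=2\Delta^2(b_0+b_1-b_2+b_3-\cdots)+O(\Delta^3),\qquad b_k=\frac{\Bes_k\Bes_{k+1}}{\omega_k^2\,|\omega_k^2-1|}.
\end{equation}
Now $A_*<3\pi/4$ lies below the first zero $2.404\ldots$ of $\Bes_0$, so every $b_k$ is positive. It also lies below the first positive zero of $\Bes_{k+1}'$ for $k\ge1$, which is at least $3.05$. Therefore $\Bes_k-\Bes_{k+2}=2\Bes_{k+1}'>0$ for $k\ge1$, and $b_1>b_2>\cdots$. The series exceeds $b_0>0$, which proves $\lambda_u<\lambda_v<\lambda_y$ for small $\Delta$.

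As a check, evaluate Eq.~(\ref{aniso}) at small $A$, where it gives $16\Delta^2A/3$. The anisotropic part of $g^2H_2$ is $-g^2(\lambda_y-\lambda_v)(J_+^2+J_-^2)$, with ladder operators about $\mathbf u$. Its coefficient becomes $-64g^3\Delta^2\sqrt{\bar n}/3$. This equals $g_{\rm eff}\sqrt{\bar n}$ of Eq.~(\ref{Heff}) to leading order in $\Delta$.

\section{Twisting dynamics beyond the bosonic approximation}\label{app:twist}

\subsection{Notation and statement}

Let $(1,2,3)$ be a right-handed frame and let $\nu=J_3+j$ count the excited atoms. For a dimensionless time $\tau\ge0$ define
\begin{equation}
w=1+\nu e^{-\tau},\qquad\text{so that}\quad \nu+1\le e^\tau w .
\end{equation}
The matrix elements of $J_1$ and $J_2$ out of level $\nu$ are at most $\sqrt{N(\nu+1)}$. We write $\av O_f=\av{f|O|f}$, also for unnormalized vectors, and we use three elementary facts.

(i) Suppose that $O$ changes $\nu$ by a bounded amount, and that its blocks out of level $\nu$ have norm at most $G(\nu)$, with $G(\nu\pm1)\le CG(\nu)$. Then $|\av O_f|\le C\av G_f$ and $\|Of\|\le C\|Gf\|$, by the Cauchy--Schwarz inequality.

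(ii) If $\dot f=-ihf+\sigma$, then
\[
\frac d{d\tau}\av F_f=\av{\Der F}_f+2\,{\rm Re}\av{f|F|\sigma},\qquad \Der F=\partial_\tau F+i[h,F].
\]

(iii) In a normalized state,
\begin{equation}\label{Wine}
\av\nu\le N/4\quad\Longrightarrow\quad\xi^2\le144\,\av{J_1^2}/N .
\end{equation}
Indeed, $|\av{J_3}|\ge N/4$. The direction $\mathbf e_1-(\av{J_1}/\av{J_3})\mathbf e_3$ is perpendicular to the mean spin, and the variance along it is at most $9\av{J_1^2}$.

Now couple the spin to a finite-dimensional auxiliary system through the time-independent Hamiltonian
\begin{equation}\label{h}
h=h_0+V,\qquad h_0=\frac{\{J_1,J_2\}+\mu J_1^2}{2N},\qquad V=\frac{ZJ_u}N+W .
\end{equation}
Here $J_u$ is a spin component in the $(1,2)$ plane. The operator $Z$ is Hermitian and acts on the auxiliary system. The operator $W$ is Hermitian and changes $\nu$ by at most $r$. The numbers $\mu$ and $r$ are fixed. With $L=\ln N$, assume
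\begin{equation}\label{hyp}
\|Z\|\le\sqrt N,\qquad \|W\|,\ \|[J_1,W]\|,\ \|[Z^2,W]\|\le1/L .
\end{equation}
Call a solution of $\dot\psi=-ih\psi$ \emph{regular} if $\psi(0)$ is supported on $\nu\le C$ and $\|\psi(0)\|+\|Z^2\psi(0)\|\le C$.

\medskip\noindent\textbf{Lemma.} \emph{For $0\le\tau\le L$, every regular solution satisfies}
\begin{equation}\label{lemma}
\av\nu_\psi\le Ce^\tau,\qquad \av{J_1^2}_\psi\le CNe^{-\tau}.
\end{equation}

\subsection{Growth of the excitation number}

The blocks of $h_0$ are $O(\nu+1)$, those of $V$ are $O(\sqrt{\nu+1})$, and $[Z^2,h]=[Z^2,W]$. It follows that $h\psi$ is regular whenever $\psi$ is. It also follows that $\|Z^2\psi(\tau)\|\le C$ for $\tau\le L$.

The commutation relations and $J_1^2+J_2^2=\nu(N-\nu)+N/2$ give
\begin{equation}\label{nudot}
i[h_0,\nu]=\frac{J_2^2-J_1^2}N-\frac{\mu^2J_1^2}{2N}+\mu h_0\ \le\ \nu-\frac{\nu^2}N+\frac12+\mu h_0 .
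\end{equation}
Take $F=w^{2p}$ with $p=1$ or $2$, and put $F'=\partial_\nu F=2pe^{-\tau}w^{2p-1}$. Then $\partial_\tau F=-\nu F'$.

The blocks of $i[h_0,F]$ are those of $i[h_0,\nu]$ multiplied by a difference quotient of $F$. A bounded shift of $\nu$ changes $F'$ by a relative amount $O(1/(\nu+1))$. By (i), the differences
\[
i[h_0,F]-\sqrt{F'}\,i[h_0,\nu]\sqrt{F'},\qquad \sqrt{F'}\,h_0\sqrt{F'}-F'h_0
\]
are therefore bounded, as quadratic forms, by $CF'$. Likewise $i[V,F]$ and $F'V$ are bounded by $CF'\sqrt{\nu+1}\le Ce^{-\tau/2}F$. Inserting Eq.~(\ref{nudot}), we find for every vector $f$
\begin{equation}\label{master}
\av{\Der F}_f\le-\frac{\av{\nu^2F'}_f}N+Ce^{-\tau/2}\|w^pf\|^2+Ce^{-\tau}\|w^pf\|\,\|w^{p-1}hf\| .
\end{equation}

For a regular solution this implies
\[
\frac d{d\tau}\|w^p\psi\|\le Ce^{-\tau/2}\|w^p\psi\|+Ce^{-\tau}\|w^{p-1}h\psi\|.
\]
As $\|h\psi\|$ is conserved, Gronwall's inequality with $p=1$ gives $\|w\psi\|\le C$. The same bound holds for $h\psi$. Taking $p=2$ then gives
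\begin{equation}\label{w2}
\|w^2\psi\|\le C ,
\end{equation}
which contains the first part of Eq.~(\ref{lemma}).

\subsection{Decay of the squeezed variance}

Let $\phi=J_1\psi$. Since $-i[J_1,h_0]=\{J_1,J_3\}/2N$,
\begin{equation}\label{phidot}
\dot\phi=-ih\phi+\Big(\frac\nu N-\frac12\Big)\phi+\sigma,\qquad \sigma=-\frac i{2N}J_2\psi-i[J_1,V]\psi .
\end{equation}
We have $\|w\sigma\|\le C$. This follows from Eqs.~(\ref{hyp}) and (\ref{w2}) and from $\|wZ\psi\|^2\le\|w^2\psi\|\,\|Z^2\psi\|$.

We differentiate $e^\tau\|w\phi\|^2$, using Eq.~(\ref{master}) with $p=1$. The derivative of $e^\tau$ cancels the damping term $-\frac12\phi$. The term $\nu\phi/N$, which comes from the curvature of the Bloch sphere, contributes $2w^2\nu/N$. It is almost cancelled by the negative term of Eq.~(\ref{master}):
\begin{equation}\label{cancel}
\frac{2w^2\nu}N-\frac{2w(w-1)\nu}N=\frac{2w\nu}N\le\frac{2e^\tau}N\,w^2 .
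\end{equation}
This cancellation closes the estimate, since no higher power of $w$ appears.

Equation~(\ref{phidot}) also gives $\|h\phi\|\le\|J_1h\psi\|+\frac12\|\phi\|+C$. The quantity $y=\sqrt{e^\tau/N}\,\|w\phi\|$ therefore obeys $y(0)\le C$ and
\begin{equation}\label{ydot}
\dot y\le C\Big(e^{-\tau/2}+\frac{e^\tau}N\Big)y+C\sqrt{\frac{e^\tau}N}+Ce^{-\tau/2}\,\frac{\|J_1h\psi\|}{\sqrt N}.
\end{equation}
The coefficient of $y$ and the second term have bounded integrals over $[0,L]$.

We bound the last term in two passes. Without the weight, Eq.~(\ref{phidot}) gives $\frac d{d\tau}\|\phi\|\le\frac12\|\phi\|+C$. So $\|J_1\psi\|\le C\sqrt Ne^{\tau/2}$ for every regular solution. Applying this to $h\psi$ in Eq.~(\ref{ydot}) gives $y\le C(1+\tau)$, again for every regular solution. Applying the new bound to $h\psi$ makes the last term $O((1+\tau)e^{-\tau})$. Hence $y\le C$, and the lemma is proved.

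\section{Control of the higher orders in the full model}\label{app:full}

We prove Result 1. We may assume $\eta\le1$, and we take $N$ large. Note that $g\le N^{-1-\eta/2}$.

\subsection{Choice of axes and photon cutoff}

Choose $\mathbf e_3=\mathbf v$. After subtracting the constant $4\lambda_v\mathbf J^2$, the quadratic part of $H_2$ is an indefinite form on the transverse plane, with determinant $-16\chi^2$. Take $\mathbf e_2$ along one of its two null directions. The form becomes $\pm4\chi(\{J_1,J_2\}+\mu J_1^2)$. The two directions are mirror images and give opposite signs, and we choose the plus sign. Up to a constant, $g^2H_2=\Lambda h_0+g^2\beta X^2J_u$. We set $\tau=\Lambda t$ and $L=\ln N$.

The term $X^2J_u$ shears the field during a time of order $L$. We therefore count quanta in a squeezed basis,
\begin{equation}
\Num=\tfrac14(LX^2+Y^2/L)+\tfrac12 ,
\end{equation}
whose eigenvalues are $1,2,\dots$. The operators $X$ and $Y$ change $\Num$ by one, with matrix elements at most $\sqrt{\Num/L}$ and $\sqrt{L\Num}$, respectively. In the initial state $\psi_0$, $\av{\Num^p}\le C_pL^p$ for every $p$. Define
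\begin{equation}
M=\lceil N^{\eta/20}\rceil,\qquad \vartheta=gN\sqrt{ML}\le N^{-\eta/4}.
\end{equation}
Let $P$ and $P'$ project on $\Num\le2M$ and $\Num\le M$. Fix an integer $r\ge1+16/\eta$.

\subsection{Truncated Floquet Hamiltonian}

Let $U$ be the exact propagator of $H_I$ over one period. As a formal series in $g$ at fixed $A$, $U=\exp(-4\pi i\sum_{k\ge2}g^kH_k)$. Each $H_k$ is an integral of nested commutators of $k$ factors $2q(t)B_t$ \cite{Blanes}. We do not need this series to converge.

Each $H_k$ is a Hermitian polynomial in $X$, $Y$ and $\mathbf J$ with coefficients independent of $N$. Its degree in $X,Y$ is at most $k$. Give $X$ and $Y$ weight one and $\mathbf J$ weight two. A commutator lowers the total weight by two, so $H_k$ has weight at most $3k-2(k-1)=k+2$. For $k\ge3$ its degree in $\mathbf J$ is therefore at most $\lfloor k/2\rfloor+1\le k-1$. The same is true of $[J_1,H_k]$.

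On the range of $P$ define $\widetilde U=\exp(-4\pi iP\sum_{k=2}^rg^kH_kP)$. Up to a phase, $\widetilde U=e^{-4\pi i\Lambda h}$, where $h$ has the form (\ref{h}) with
\begin{equation}
Z=\frac{\beta}{8\chi}PX^2P,\qquad W=\frac1\Lambda\sum_{k=3}^rg^kPH_kP .
\end{equation}
The degree bounds give
\[
\|Z\|\le CM,\qquad \|W\|+\|[J_1,W]\|\le CML\sum_{k=3}^r\vartheta^{k-2}\le CML\vartheta .
\]
Since $M^3L\vartheta\le CLN^{-\eta/10}$, all of Eq.~(\ref{hyp}) holds.

Let $\psi(\tau)=e^{-i\tau h}P\psi_0$. The operator $h_0$ commutes with $\Num$. The operator $V$ changes $\Num$ by at most $r$ and has blocks $O(\Num/L)$. Fact (i), with $\Num$ in place of $\nu$, gives $\frac d{d\tau}\av{\Num^p}\le C_p\av{\Num^p}/L$. Hence
\begin{equation}\label{tail}
\|(1-P')\psi(\tau)\|^2\le C_p(L/M)^p\qquad(\tau\le L),
\end{equation}
which is smaller than any inverse power of $N$.

On the range of $P'$, $Z^2$ acts as a constant times $X^4$. The vacuum has $\|X^4\psi_0\|\le C$, and its part outside $P'$ is negligible by the moment bounds. So $\psi$ is regular, and the lemma applies to it.

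\subsection{Comparison with the exact evolution}

On the range of $P'$, the Taylor coefficients of $\widetilde U$ in $g$ equal the Dyson coefficients of $U$ up to order $r$. The reason is that terms of these orders raise $\Num$ by at most $r\le M$, so the projectors $P$ can be dropped.

The Dyson remainder is an integral of a unitary operator times $r+1$ factors $H_I$. On the states involved, each factor has norm $O(\vartheta)$. The Taylor remainder of $\widetilde U$ is also $O(\vartheta^{r+1})$, because $\|g^kPH_kP\|\le C\vartheta^k$. The same reasoning applies on the whole range of $P$ at first order, where both coefficients vanish. Thus
\begin{equation}
\|(U-\widetilde U)P'\|\le C\vartheta^{r+1},\qquad \|(U-\widetilde U)P\|\le C\vartheta^2 .
\end{equation}

Consider $l$ periods with $4\pi l\Lambda\le L$, so that $l\vartheta^2\le CNML^2\le CN^2$. Telescoping and using Eq.~(\ref{tail}),
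\begin{equation}
\|U^l\psi_0-\widetilde U^lP\psi_0\|\le\|(1-P)\psi_0\|+CN^2\Big[\vartheta^{r-1}+\max_{\tau\le L}\|(1-P')\psi(\tau)\|\Big]\le\frac C{N^2}.
\end{equation}
Since $\|J_1\|$ and $\|\nu\|$ are at most $N$, the exact state also satisfies Eq.~(\ref{lemma}) at $\tau=4\pi l\Lambda$. For $e^\tau\le cN$ with $c$ small, $\av\nu\le N/4$, and Eq.~(\ref{Wine}) gives Eq.~(\ref{res1}). The spacing $4\pi\Lambda$ tends to zero, so one of these times has $e^\tau\ge cN/2$. This completes the proof of Result 1.

\section{Squeezing with a depleted pump}\label{app:upper}

We prove the upper bounds of Result 2. In this appendix the axes $(1,2,3)$ are $(x,y,z)$, and
\[
n=\bar n,\qquad L=\ln n,\qquad \varrho=\frac1N+\frac Ln,\qquad \tau=4N|g_{\rm eff}|\sqrt n\,t .
\]
Since $\xi^2(0)=1$, we may assume that $N$ and $n$ are large. We consider times with $1\le e^\tau\le c_0/\varrho$, where $c_0$ is a small constant. In particular $\tau\le L$.

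A rotation about $z$ turns Eq.~(\ref{Heff}) into $i|g_{\rm eff}|(a^\dagger J_-^2-aJ_+^2)$. This conserves $K=a^\dagger a+\nu/2$. Label the states of a sector of given $K$, integer or half-integer, by $\nu$ alone. The generator in that sector is
\begin{equation}
h_K=\frac i{4N}\big(s_KJ_-^2-J_+^2s_K\big),\qquad s_K(\nu)=\sqrt{\max(K-\nu/2,0)/n}.
\end{equation}
A pump with exactly $K$ photons evolves into $f_K=e^{-i\tau h_K}|\nu=0\rangle$, which is supported on $\nu\le2K$. Until the last subsection we take $|K-n|\le n/L+1$.

\subsection{Excitation number}

Let $h$ be one of $h_K$, $h_{K+1/2}$ and $h_{K+1}$. Put $\beta_\nu=|\av{\nu+2|h|\nu}|$, with $\beta_{-1}=\beta_{-2}=0$. For increasing $F$, the Cauchy--Schwarz inequality gives the diagonal bound
\begin{equation}\label{Schur}
i[h,F]\le\beta_\nu\big[F(\nu+2)-F(\nu)\big]+\beta_{\nu-2}\big[F(\nu)-F(\nu-2)\big].
\end{equation}
Define $\gamma=1-s_{K+2}(1-\nu/N)$, which measures the depletion of both the pump and the atoms. The explicit matrix elements give
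\begin{equation}\label{gamma}
\beta_\nu,\ \beta_{\nu-2}\le\tfrac14\nu(1-\gamma)+C,\qquad -C/L\le\gamma\le C(1/L+\varrho\nu).
\end{equation}
For $F=w^2$ or $w^4$ it follows that
\begin{equation}\label{master2}
\Der F\le-\gamma\nu F'+Ce^{-\tau}F\le C(e^{-\tau}+1/L)F .
\end{equation}
So every solution of $\dot f=-ihf+\sigma$ satisfies
\begin{equation}\label{Duhamel}
\|w^2f\|\le C\|w^2f\|_{\tau=0}+C\int_0^\tau\|w^2\sigma\|\,d\tau' .
\end{equation}
In particular $\|w^2f_K\|\le C$ and $\|w^2h_Kf_K\|\le C$.

We also need a tail bound. With $\bar s=1+C/L$ we have $\beta_\nu\le\bar s(\nu+2)/4$ and $\beta_{\nu-2}\le\bar s\nu/4$. For $F=e^{z(\tau)\nu}$, Eq.~(\ref{Schur}) gives
\[
\Der F\le\Big[\nu\Big(\dot z+\frac{\bar s}2\sinh2z\Big)+\frac{\bar s}2(e^{2z}-1)\Big]F .
\]
The choice $\tanh z=\frac12e^{-\bar s\tau}$ removes the first term and makes the second integrable. Thus $\av{e^{z\nu}}_{f_K}\le C$, with $z\ge ce^{-\tau}\ge cL/(c_0n)$. For $c_0$ small enough,
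\begin{equation}\label{tail2}
\|\mathbf 1_{\nu\ge n/2}\,f_K\|\le Cn^{-10}.
\end{equation}

\subsection{Neighboring sectors}

The difference $\delta=f_{K+1}-f_K$ starts at zero and obeys
\[
\dot\delta=-ih_{K+1}\delta-i(h_{K+1}-h_K)f_K .
\]
For $\nu\le n$, the function $\rho=s_{K+1}/s_K-1$ is $O(1/n)$, and $\rho(\nu)-\rho(\nu-2)=O(1/n^2)$. In this range the components of $(h_{K+1}-h_K)f_K$ are
\[
\rho(\nu)\,(h_Kf_K)(\nu)+O(\nu/n^2)\,f_K(\nu-2).
\]
The components with $\nu>n$ are negligible by Eq.~(\ref{tail2}), because $w$ and the generators are $O(n)$ on these sectors. The source therefore has $\|w^2\sigma\|\le C/n$, and Eq.~(\ref{Duhamel}) gives
\begin{equation}\label{delta}
\|w^2\delta\|\le CL/n .
\end{equation}

The role of $J_1\psi$ is now played by $\phi_K=J_+f_K+J_-f_{K+1}$. From $J_\pm s_K=s_{K\pm1/2}J_\pm$ we obtain the exact relations
\begin{align*}
J_+h_K-h_{K+1/2}J_+&=\frac i{2N}\,s_{K+1/2}\,(2J_z+1)J_- ,\\
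J_-h_{K+1}-h_{K+1/2}J_-&=\frac i{2N}\,s_{K+3/2}\,(2J_z-1)J_+ .
\end{align*}
With $s=s_{K+1/2}$, they give $\dot\phi_K=-ih_{K+1/2}\phi_K+(sJ_z/N)\phi_K+\sigma$, where
\begin{equation}
\sigma=\frac{sJ_z}N(J_+-J_-)\delta+\frac s{2N}(J_-f_K-J_+f_{K+1})+(s_{K+3/2}-s)\frac{2J_z-1}{2N}J_+f_{K+1}.
\end{equation}
For any vector, $\|wJ_\pm f\|\le C\sqrt{Ne^\tau}\,\|w^2f\|$. Also $s_{K+3/2}-s=O(1/n)$ for $\nu\le n$. Together with Eqs.~(\ref{tail2}) and (\ref{delta}), this yields $\|w\sigma\|\le C\varrho\sqrt{Ne^\tau}$.

Since $s\le1+C/L$ and $0\le s_{K+2}-s\le C/\sqrt n$, we have
\[
1+\frac{2sJ_z}N=1+s-2s\Big(1-\frac\nu N\Big)\le2\gamma+\frac CL .
\]
In the derivative of $e^\tau\|w\phi_K\|^2$, this combines with the first inequality of Eq.~(\ref{master2}). The cancellation of Eq.~(\ref{cancel}) occurs again:
\[
2\gamma w^2-2\gamma w(w-1)=2\gamma w\le C(1/L+\varrho e^\tau)w^2 .
\]
So $y=\sqrt{e^\tau/N}\,\|w\phi_K\|$ obeys $y(0)=2$ and
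\[
\dot y\le C(e^{-\tau}+1/L+\varrho e^\tau)\,y+C\varrho e^\tau .
\]
All coefficients have bounded integrals over our time interval. Therefore
\begin{equation}\label{phiK}
\|\phi_K\|^2\le CNe^{-\tau}.
\end{equation}

\subsection{Sum over the pump distribution}

Let the pump be $\sum_Kc_K|K\rangle$, and let $\Psi$ be the evolved state. The component of $2J_x\Psi$ in sector $K+\frac12$ is
\[
c_KJ_+f_K+c_{K+1}J_-f_{K+1}=c_K\phi_K+(c_{K+1}-c_K)J_-f_{K+1}.
\]
Different sectors are orthogonal, and $\|J_-f_{K+1}\|^2\le CNe^\tau$. For a pump supported on $|K-n|\le n/L$ we conclude that
\begin{equation}\label{final}
\av\nu\le Ce^\tau,\qquad \av{J_x^2}\le CN(e^{-\tau}+De^\tau),\qquad D=\sum_K|c_{K+1}-c_K|^2 .
\end{equation}
The same bounds hold for a coherent pump. Per unit probability, a sector outside the window contributes at most $CN(K+1)$ to $\av{J_x^2}$ and $2K$ to $\av\nu$. The Poisson average of $K+1$ over these sectors is smaller than any inverse power of $n$.

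Choose $e^\tau=c_0/(\varrho+\sqrt D)$, with $c_0$ small enough that $\av\nu\le N/4$. Equation~(\ref{Wine}) gives
\begin{equation}
\xi^2\le C(\varrho+\sqrt D).
\end{equation}
If this choice gives $\tau<0$, the bound already holds at $t=0$.

For the state (\ref{pump}), $D=2-2\cos(\pi/2\ell)\le CL^2/n^2$. For the coherent state, $c_{K-1}=c_K\sqrt{K/n}$, so
\[
D\le\sum_Kc_K^2\big(1-\sqrt{K/n}\big)^2\le\sum_Kc_K^2(1-K/n)^2=1/n .
\]
These are the two upper bounds of Result 2.

\section{Lower bounds from conservation laws}\label{app:lower}

We use only that the unitary evolution conserves $K=a^\dagger a+\nu/2$ and the parity $(-1)^\nu$. Parity puts the mean spin along $z$. Thus $\xi^2=N\av{J_1^2}/\av{J_z}^2$ for some transverse direction $1$. Write
\[
Q=\av{J_1^2},\qquad E=\av{J_1^2+J_2^2}.
\]
The uncertainty relation gives $\av{J_z}^2\le4QE$. For any pump, $\av\nu\le2\bar n$, so $E\le N(2\bar n+\frac12)$. This proves $\xi^2\ge1/(8\bar n+2)$.

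For classical light we use an inequality that ties squeezing to the fluctuations of $J_z$, in the spirit of the bosonic relations of Ref.~\cite{HYB}. For any pure state $\psi$ of spin $j$, put $\Theta=J_z-\av{J_z}$ and $\Gamma=\av{|\Theta|^3}^{1/3}$. We claim that
\begin{equation}\label{fluct}
\av{J_z}^2\le8NQ\,(1+\Gamma).
\end{equation}

To prove it, take the expectation of the identity
\[
J_1J_2\Theta-\Theta J_2J_1=i(J_1^2-J_2^2+\Theta J_z).
\]
This gives $E\le2Q+\av{\Theta^2}+2\sqrt Q\,\|J_2\Theta\psi\|$. We have $\av{\Theta^2}\le\Gamma^2\le N\Gamma$. Moreover,
\[
J_2^2\le j(j+1)-J_z^2\le E+\av{\Theta^2}+N|\Theta|,
\]
so $\|J_2\Theta\psi\|^2\le\Gamma^2(E+2N\Gamma)$. Therefore
\begin{equation}\label{E}
E\le2Q+N\Gamma+2\Gamma\sqrt{Q(E+2N\Gamma)} .
\end{equation}
If $E\le2N(1+\Gamma)$, the uncertainty relation gives Eq.~(\ref{fluct}). Otherwise, Eq.~(\ref{E}) and $Q\le E$ give $E/2\le2\sqrt2\,(1+\Gamma)\sqrt{QE}$. Then $2N(1+\Gamma)<E\le32(1+\Gamma)^2Q$, and $\av{J_z}^2\le N^2/4\le4NQ(1+\Gamma)$. This proves the claim.

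Now take a coherent pump of mean photon number $n$. Decompose the final spin state according to the final photon number $m$. In each conditional state $J_z=2K-2m-j$, so
\[
\Gamma_m=2\av{|K-\av K_m|^3}_m^{1/3}\le4\av{(K-n)^4}_m^{1/4}.
\]
The distribution of $K$ is still Poissonian. By Jensen's inequality, the average of $\Gamma_m$ is at most $4(3n^2+n)^{1/4}\le4\cdot3^{1/4}\sqrt{n+1/6}$. The last expression is concave in $n$. For any mixture of coherent states of mean $\bar n\ge1$, the average of $\Gamma$ is thus at most $6\sqrt{\bar n}$.

Averaging the square root of Eq.~(\ref{fluct}) and applying the Cauchy--Schwarz inequality gives, in the full state,
\[
\av{J_z}^2\le8N\av{J_1^2}\,(1+6\sqrt{\bar n}).
\]
Hence $\xi^2\ge1/(56\sqrt{\bar n})$, which completes Eq.~(\ref{explicit}). Together with $\xi^2\ge1/N$, this proves the lower bounds of Result 2.

\end{document}
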